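# Second-order tails of harmonic-mean and Half-Cauchy statistics: a pair reduction and sharp dimension thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For jointly Gaussian test statistics, we reduce the tails of the harmonic-mean and Half-Cauchy combination statistics to bivariate terms. The error bound is uniform in the weights, the correlation matrix and polynomially growing dimension. This makes a conditional theorem of T. Liu unconditional, and settles the cases of nonpositive and vanishing correlations. If all correlations are at most $\rho$, the approximation $1/t$ holds for up to $t^{(1-\rho)/\rho-\varepsilon}$ tests. This exponent is optimal, and we find the exact worst-case error exponent below it. For general copulas, we show that Liu's local-corner theorem needs assumptions only on margins of order at most three, and that order two is not enough.

## 1. Setting and previous results

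Let $U_1,\dots,U_m$ be uniform $p$-values and let the weights $w_i>0$ sum to one. Put
$$R=\sum_i \frac{w_i}{U_i},\qquad H=\frac\pi2\sum_i w_i\cot\frac{\pi U_i}{2}.$$
Then $0\le R-H\le1$. The letter $X$ denotes either statistic, and limits are as $t\to\infty$.

In the *Gaussian model*, $Z$ is a centred Gaussian vector with unit variances and correlations $\rho_{ij}$, $i\ne j$. It may be singular. We take $U_i=\bar\Phi(Z_i)$, where $\bar\Phi=1-\Phi$. The *two-sided* model has $U_i=2\bar\Phi(|Z_i|)$.

**Fixed dimension.** Liu [1] proves a local-corner theorem. Suppose every margin of the copula, of every order, has a density bounded on $\{\min_i u_i\le u_0\}$. Suppose also that the pair densities have limits $\lambda_{ij}$ at the origin. Then
$$P(X>t)=\frac1t+2\sum_{i<j}\lambda_{ij}w_iw_j\frac{\log t}{t^2}+o\Big(\frac{\log t}{t^2}\Big).\tag{1}$$

For nonsingular Gaussian models with a positive correlation, [1] derives the formula in Theorem 2(a) below under unverified boundary hypotheses. It leaves open those hypotheses, nonpositive correlations, the crossover $\rho_{ij}\log t=O(1)$, and second-order results for growing $m$.

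Earlier expansions are due to Yang and Zhang [3], for two summands, and to Kortschak [2], for a fixed number of identically distributed summands. The latter includes Gaussian copulas. We claim no priority for leading terms in the cases those papers cover.

**Growing dimension.** The known results are of first order.

- Liu and Xie [4] treat the signed Cauchy statistic for $m=o(t^c)$, $c<1/2$, assuming bounded eigenvalues.
- If $|\rho_{ij}|\le\rho$, Liu, Meng and Pillai [5] obtain $tP(X>t)\to1$ for $m=O(t^{(1-\rho)/(2+2\rho)})$. Yang and Xue [6] allow approximate $p$-values in a smaller range. These two results need only pairwise normality.
- Liu [1] suggests, without proof, the range $m=o(t^{(1-\rho)/(2\rho)}\sqrt{\log t})$.
- Ota [7] shows that under equicorrelation, as $m\to\infty$, the Cauchy statistic converges to its conditional mean given the common factor. He studies the resulting error at fixed levels.

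## 2. New results

In the Gaussian model put $S=\sum_iw_i\psi(Z_i)$. Here either $\psi=\Phi/\bar\Phi$, so that $S=R-1$, or $\psi=\frac\pi2\cot(\pi\bar\Phi/2)$, so that $S=H$. Define
$$\xi_i=w_i\psi(Z_i)/t,\qquad P_i=P(\xi_i>1),\qquad \Delta_{ij}=P(\xi_i+\xi_j>1)-P_i-P_j .$$

**Theorem 1 (uniform pair reduction).** Fix $\rho\in(0,1)$, $A\ge1$ and $q\in(1,3]$. Put $p=1+\rho(q-1)$ and
$$B_q=\Big(\sum_i (w_i/t)^{1/p}\Big)^q\le (m^{p-1}/t)^{q/p}.$$
There are $C$ and $t_0$, depending only on $\rho,A,q$, with the following property. For $t\ge t_0$, $m\le t^A$, all weights, and all correlation matrices with $\rho_{ij}\le\rho$,
$$\Big|P(S>t)-\sum_iP_i\Big|\le CB_q\quad\text{if }1<q\le2,\tag{2}$$
$$\Big|P(S>t)-\sum_iP_i-\sum_{i<j}\Delta_{ij}\Big|\le CB_q\quad\text{if }2\le q\le3.\tag{3}$$

For $0<r<1$ and $a=1/(1+r)$, the constant identified in [1] is
$$K_r=-\frac{(1+r)^2(4\pi)^{a-1}}{\sqrt{1-r^2}}\,\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}>0 .$$

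**Theorem 2 (fixed dimension).** Fix $m\ge2$ and the weights. In (a)–(c), fix the correlations, let $r=\max_{i<j}\rho_{ij}$, and let $\sum^*$ run over the pairs $i<j$ with $\rho_{ij}=r$.

(a) If $0<r<1$ and $a=1/(1+r)$, then
$$P(X>t)-t^{-1}\sim K_r\,t^{-2a}(\log t)^{a-1}\sum\nolimits^*(w_iw_j)^a .$$
In the two-sided model, replace $\rho_{ij}$ by $|\rho_{ij}|$ and multiply by $2^{1-2a}$.

(b) If $r=0$, then $P(X>t)-t^{-1}\sim2t^{-2}\log t\,\sum^*w_iw_j$.

(c) If $-1<r<0$, put $\kappa=r^2/(2-r^2)$ and
$$e(t)=\kappa^{-1/2}(4\pi\log t)^{(\kappa-1)/2}\,t^{-2-\kappa}\sum\nolimits^*w_iw_j(w_i^\kappa+w_j^\kappa).$$
Then
$$P(H>t)-\frac1t\sim\frac{\pi^2}4e(t),\qquad P(R>t)-\frac1t-\frac{1-\sum_i w_i^2}{t^2}\sim e(t).$$

(d) If the correlations vary with $t$ and $\rho_{ij}\log t\to l_{ij}\in\mathbb R$, then
$$P(X>t)-\frac1t\sim\frac{2\log t}{t^2}\sum_{i<j}w_iw_j\int_0^1e^{2l_{ij}\sqrt s}\,ds .$$

Consider the level-$\alpha$ test that uses the exact independence critical value. By Theorem 2, it is anticonservative for small $\alpha$ in case (a). In cases (b) and (c), its size is
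$$\alpha-2\Big(\sum_{i<j:\,\rho_{ij}<0}w_iw_j+o(1)\Big)\alpha^2\log(1/\alpha).$$

For growing dimension, fix $\rho\in(0,1)$ and put $\sigma=\sqrt{1-\rho}$,
$$\gamma_1=\frac{1-\rho}{\rho(3+\rho)},\qquad \gamma_2=\frac{1-\rho}{\rho},\qquad
\theta(\gamma)=\begin{cases}2(1-\rho\gamma)/(1+\rho),&\gamma\le\gamma_1,\\ (\sqrt{1+\gamma}-\sigma\sqrt\gamma)^2/\rho,&\gamma_1\le\gamma\le\gamma_2.\end{cases}$$

**Theorem 3 (sharp dimension thresholds).** In (a)–(c), let $\rho_{ij}=\rho$, $w_i=1/m$, $m\ge2$, and $\log m/\log t\to\gamma$.

(a) If $0\le\gamma<\gamma_1$ and $a=1/(1+\rho)$, then
$$P(X>t)-t^{-1}\sim\binom m2K_\rho(mt)^{-2a}(\log (mt))^{a-1}.$$

(b) If $\gamma_1<\gamma<\gamma_2$, put
$$y=\bar\Phi^{-1}\Big(\frac1m\Big),\quad z=\bar\Phi^{-1}\Big(\frac1{mt}\Big),\quad \nu=\frac1\sigma\sqrt{\frac{\gamma}{1+\gamma}},\quad q=1+\frac{\nu^{-1}-1}{\rho}.$$
Then
$$P(X>t)-\frac1t\sim-\frac{\Gamma(1-\nu)^q\,\Gamma(-q)}{\Gamma(1-\nu q)}\cdot\frac{\sigma}{y\sqrt\rho}\;\varphi\Big(\frac{z-\sigma y}{\sqrt\rho}\Big),$$
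where $\varphi=\Phi'$. The right side is positive.

(c) If $\gamma_2<\gamma\le\infty$, then $tP(X>t)\to1/\rho$.

(d) If $0<\gamma<\gamma_2$, then $1<\theta(\gamma)<2$ and
$$\sup\big|P(X>t)-t^{-1}\big|=t^{-\theta(\gamma)+o(1)}.$$
The supremum is over $m\le t^\gamma$, all weights, and all correlation matrices with $\rho_{ij}\le\rho$. The upper bound also holds in the two-sided model with $|\rho_{ij}|\le\rho$.

Thus the optimal exponent for first-order validity is twice the one suggested in [1]. At $\rho=1/2$, the exponent in [5] is $1/6$, the suggested exponent is $1/2$, and the true one is $1$. The pair formula on which the suggestion was based fails earlier, beyond $\gamma_1=2/7$.

**Theorem 4 (triples suffice, pairs do not).** Let $U$ have any copula, with $m$ and the weights fixed. Suppose its margins of orders two and three have densities bounded on $\{\min_i u_i\le u_0\}$ for some $u_0>0$. Suppose the pair densities $c_{ij}$ satisfy
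$$\omega_{ij}(s):=\operatorname*{ess\,sup}_{u,v\le s}|c_{ij}(u,v)-\lambda_{ij}|\to0\qquad(s\downarrow0).$$
Then (1) holds. Its remainder is $O(t^{-2})$ if every $\int_0^{u_0}\omega_{ij}(s)\,ds/s$ is finite.

On the other hand, there are three pairwise independent uniform variables for which (1) fails.

We do not determine the exact asymptotics at $\gamma=\gamma_1,\gamma_2$, and our constants are not uniform as $\rho\uparrow1$.

## 3. Proof of Theorem 1

Constants $c,C>0$ may change from line to line. The density of $\psi(Z_i)$ is $g(y)=(1+y)^{-2}$ or $g(y)=(y^2+\pi^2/4)^{-1}$. In both cases,
$$g(y)\le y^{-2},\qquad |g'(y)|\le2y^{-3},\qquad g(y)\sim y^{-2}\ \ (y\to\infty).\tag{4}$$
We have $\psi'=\varphi/g(\psi)$, and $\psi g(\psi)$ equals $\Phi\bar\Phi$ or $\sin(\pi\Phi)/\pi$. Mills' ratio therefore gives
$$\frac{\psi'(z)}{\psi(z)}\asymp1+|z|,\qquad \psi(z)\sim\frac1{\bar\Phi(z)}\sim\frac z{\varphi(z)}\ \ (z\to\infty).\tag{5}$$
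Also $\psi(z)\sim b_\psi\Phi(z)$ as $z\to-\infty$, where $b_\psi=1$ or $\pi^2/4$, respectively.

Write $\xi=\sum_i\xi_i$. As in [1], use the pair increment
$$G(x,y)=1\{x+y>1\}-1\{x>1\}-1\{y>1\}.$$
Set
$$D_1=1\{\xi>1\}-\sum_i1\{\xi_i>1\},\qquad D_2=D_1-\sum_{i<j}G(\xi_i,\xi_j).$$
We must bound $|ED_1|$ and $|ED_2|$. Put
$$x_i=1\wedge\xi_i,\qquad h_i=1\wedge(\xi-\xi_i),\qquad h_{ij}=1\wedge(\xi-\xi_i-\xi_j),$$
$$Q_1=\sum_ix_ih_i,\qquad Q_2=\sum_{i\ne j}x_ix_jh_{ij}.$$

**Proposition 5.** For $t\ge t_0(A)$, $m\le t^A$, all weights and every correlation matrix,
$$|ED_n|\le C_A(EQ_n+t^{-4}),\qquad n=1,2.$$

*Proof.* Let $L=\sqrt{\log t}$ and $\Omega=\{\max_k|Z_k|\le\sqrt{6A+8}\,L\}$. Then $m^2P(\Omega^c)\le t^{-4}$. Since $|D_n|\le2m^2$, any subset of $\Omega^c$ contributes $O(t^{-4})$.

**Step 1: regression lines.** Let $I=\{i\}$, or let $I=\{i,j\}$ with $\rho_{ij}\ge-3/4$. Let $\zeta$ be $\sum_{l\in I}Z_l$ normalized to variance one. Write $Z=\zeta v+V$, with $V$ independent of $\zeta$. Then $|v_k|\le1$ for all $k$, and $v_l\ge1/3$ for $l\in I$.

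Given $V$, the quantity $s=\sum_{l\in I}\xi_l$ increases from $0$ to $\infty$ with $\zeta$. Let $J$ be the segment on which $1/2\le s\le1$. Call $V$ *regular* if $J$ meets $\Omega$.

At each point of $J$, some $l\in I$ has $\xi_l\ge1/4$, and hence $Z_l\ge L$. By (5), $ds/d\zeta\ge cL$, so $J$ has $\zeta$-length at most $C/L$. For regular $V$, it follows that $|\zeta|$ and all $|Z_k|$ are at most $CL$ on $J$. Thus on $J$ we have $ds/d\zeta\asymp L$ and $|d\log\xi_k/d\zeta|\le CL$, and $\varphi(\zeta)$ varies by a bounded factor.

Let $f_V$ be the conditional density of $s$. We conclude that there is $\Lambda=\Lambda(A)\ge1$ such that, for regular $V$ and every $k$,
$$\sup_J\xi_k\le\Lambda\inf_J\xi_k,\qquad \sup_J\Big|\frac{d\xi_k}{ds}\Big|\le\Lambda\inf_J\xi_k,\qquad \sup_Jf_V\le\Lambda P(J\mid V).\tag{6}$$

**Step 2: thin windows.** Let $u$ be a sum of some of the $\xi_k$. Let $F\ge0$ vary by a factor at most $\Lambda^2$ on each regular segment. On such a segment, $s+u>1$ confines $s$ to an interval of length at most $1\wedge\sup_Ju$. So (6) gives
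$$E\big[F;\ \tfrac12\le s\le1<s+u,\ \Omega\big]\le C\,E\big[F\,(1\wedge u);\ \tfrac12\le s\le1\big].\tag{7}$$

Put $\eta=1/(8\Lambda^2)$ and
$$T_1=\sum_i1\{\tfrac12\le\xi_i\le1<\xi\},$$
$$T_2=\sum_{i\ne k}h_{ik}1\{\tfrac12\le\xi_i\le1<\xi_i+\xi_k\}+\sum_{i<j}1\{\xi_i,\xi_j\ge\eta,\ \tfrac12\le\xi_i+\xi_j\le1<\xi\}.$$
Apply (7) to these three sums with $F=1$, $F=h_{ik}$ and $F=\eta^{-2}x_ix_j$, respectively. This covers all terms except the pairs with $\rho_{ij}<-3/4$ in the last sum.

For such a pair, $\operatorname{Var}(Z_i+Z_j)<1/2$. For large $t$, $\xi_i\ge\eta$ implies $Z_i\ge\sqrt{\log(t/w_i)}$. Hence
$$P(\xi_i,\xi_j\ge\eta)\le\exp\Big\{-\big(\sqrt{\log(t/w_i)}+\sqrt{\log(t/w_j)}\big)^2\Big\}\le w_iw_jt^{-4}.$$
Altogether,
$$E[T_n;\Omega]\le CEQ_n+t^{-4},\qquad n=1,2.\tag{8}$$

**Step 3: the bound for $D_1$.** We claim that
$$|D_1|\le2Q_1+T_1.\tag{9}$$
If exactly $k\ge1$ coordinates exceed one, then $|D_1|=k-1\le Q_1$. Otherwise $D_1=1\{\xi>1\}$. If this equals one, then either $T_1\ge1$, or all $\xi_i<1/2$ and $Q_1\ge\xi/2>1/2$. This proves (9), and with (8) it proves the case $n=1$.

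**Step 4: $D_2$ away from the axes.** Let $\xi_i\ge\xi_j$ be the two largest coordinates, and put $u=\xi-\xi_i-\xi_j$. Then
$$D_2=1\{\xi_i+\xi_j\le1<\xi\}-\sum_{k\ne i,j}1\{\xi_k>1\}-\sum_{\{k,l\}\ne\{i,j\}}G(\xi_k,\xi_l).\tag{10}$$
We claim that
$$|D_2|\le C(Q_2+T_2)\quad\text{whenever }\xi_j+u\ge2\eta.\tag{11}$$

For $\{k,l\}\ne\{i,j\}$, we have $\xi-\xi_k-\xi_l\ge\max(\xi_j,u)$, so $h_{kl}\ge\eta$. Moreover,
$$|G(\xi_k,\xi_l)|\le x_kx_l+1\{\tfrac12\le\xi_k\le1<\xi_k+\xi_l\}+1\{\tfrac12\le\xi_l\le1<\xi_k+\xi_l\}.$$
Thus the last sum in (10) has absolute value at most $(Q_2+T_2)/\eta$.

If $k\ne i,j$ and $\xi_k>1$, then $x_kx_ih_{ki}=1$. So the middle sum is at most $Q_2$.

Finally, suppose the first indicator in (10) equals one. If $u<\eta$, then $\xi_j\ge\eta$ and $T_2\ge1$. If $u\ge\eta$, then all $h_{kl}\ge\eta$ and all $\xi_k\le1$, so
$$Q_2\ge\eta\sum_k\xi_k(\xi-\xi_k)\ge2\eta^2.$$
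This proves (11).

**Step 5: cancellation near the axes.** For any index $i$, use the line of Step 1 with $I=\{i\}$. For $k\ne i$, let $\beta_k(d)$ be the value of $\xi_k$ when $\xi_i=1-d$. Put $b_k=\beta_k(0)$ and $b=\sum_{k\ne i}b_k$; these depend only on $V$. Define
$$\mathcal A_i=\{V\text{ regular},\ b\le1/(4\Lambda),\ \tfrac12\le\xi_i\le1\}.$$
On $\mathcal A_i$ we have $\xi-\xi_i\le1/4$. So these events are disjoint, and on $\mathcal A_i$,
$$D_2=1\{\xi>1\}-\sum_{k\ne i}1\{\xi_i+\xi_k>1\}.$$

Suppose $\Omega$ holds, $\xi_i$ is the largest coordinate, $\xi-\xi_i<2\eta$, and $D_2\ne0$. Then necessarily $1/2\le\xi_i\le1$. Hence $V$ is regular and $b\le2\Lambda\eta=1/(4\Lambda)$, so $\mathcal A_i$ holds. By (8) and (11), it therefore remains to prove
$$|E[D_2;\mathcal A_i]|\le CE[Q_2;\mathcal A_i].\tag{12}$$

Fix a regular $V$ with $b\le1/(4\Lambda)$. By (6), the function $\beta=\sum_{k\ne i}\beta_k$ and each $\beta_k$ map $[0,1/2]$ into $[0,1/4]$ with Lipschitz constant at most $1/4$. Let $d_*$ and $d_k$ be their fixed points. Then $\xi>1$ exactly when $1-\xi_i<d_*$, and $\xi_i+\xi_k>1$ exactly when $1-\xi_i<d_k$.

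Put $\Psi(d)=P(1-d<\xi_i\le1)$. Since $\xi_i$ is independent of $V$,
$$E[D_21_{\mathcal A_i}\mid V]=\Psi(d_*)-\sum_k\Psi(d_k).$$

Let $\Xi=\sum_kb_k(b-b_k)$. We have $d_k\le\Lambda b_k$ and
$$|d_*-d_k|\le\Lambda(b-b_k)+\tfrac14|d_*-d_k|.$$
Therefore
$$\Big|d_*-\sum_kd_k\Big|\le\sum_k|\beta_k(d_*)-\beta_k(d_k)|\le\Lambda\sum_kb_k|d_*-d_k|\le C\,\Xi .$$
By (4), $|\Psi'|+|\Psi''|\le C\Psi(1/2)$ on $[0,1/2]$. Since $\Psi(0)=0$, telescoping gives
$$\Big|\Psi\Big(\sum_kd_k\Big)-\sum_k\Psi(d_k)\Big|\le\sup|\Psi''|\sum_{k<l}d_kd_l\le C\Psi(1/2)\,\Xi.$$
Hence $|E[D_21_{\mathcal A_i}\mid V]|\le C\Psi(1/2)\,\Xi$. On the other hand, $P(\mathcal A_i\mid V)=\Psi(1/2)$, and on $\mathcal A_i$,
$$Q_2\ge\sum_{k\ne i}x_ix_kh_{ik}\ge\Xi/(2\Lambda^2).$$
This proves (12). ∎

To bound $EQ_n$, we use two classical inequalities.

- **Slepian's comparison** [8, 9]. If $f$ is bounded, continuous and supermodular, then $Ef(Z)$ does not decrease when the correlations increase and the variances stay fixed.
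- **Nelson's hypercontractivity** [10]. If $(Z_1,W)$ is standard bivariate normal with correlation $\sqrt\rho$, then $\|E[f(Z_1)\mid W]\|_q\le\|f(Z_1)\|_p$ for $q>1$ and $p=1+\rho(q-1)$.

Given $Z$, let $N$ be a sum of independent Bernoulli variables with means $x_i$. Since $1-e^{-u}\ge(1\wedge u)/2$,
$$EQ_1\le2E[N;N\ge2]\le4E(N-1)_+,$$
$$EQ_2\le2E[N(N-1);N\ge3]\le12E(N-2)_+^2.$$
For convex $\chi$, the function $E[\chi(N)\mid Z]$ is multilinear in the $x_i$. Its mixed second derivatives are expected second differences of $\chi$, so they are nonnegative. Each $x_i$ is a nondecreasing function of $Z_i$, so the function is supermodular in $Z$.

By Slepian's comparison, it suffices to bound the two right-hand sides when
$$Z_i=\sqrt\rho\,W+\sqrt{1-\rho}\,\varepsilon_i,\tag{13}$$
where $W,\varepsilon_1,\dots,\varepsilon_m$ are independent standard normals.

Given $W$, the count $N$ is again a sum of independent Bernoulli variables, with total mean $\mu=\sum_iE[x_i\mid W]$. Its $k$th factorial moment is at most $\mu^k$. Thus
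$$E[(N-1)_+\mid W]\le\min(\mu,\mu^2),\qquad E[(N-2)_+^2\mid W]\le\min(\mu^2,\mu^3).$$
These are at most $\mu^q$ for $1\le q\le2$ and $2\le q\le3$, respectively.

By (4), $P(\xi_i>s)\le w_i/(ts)$, so $Ex_i^p\le\frac p{p-1}\frac{w_i}t$. The inequalities of Minkowski and Nelson give
$$E\mu^q\le\Big(\sum_i\|x_i\|_p\Big)^q\le CB_q.\tag{14}$$
Since $B_q\ge t^{-3}$, Proposition 5 now proves Theorem 1. ∎

## 4. The bivariate terms and Theorem 2

**Lemma 6.** Let $(Z_1,Z_2)$ have correlation $r$. Let $\xi_i=\psi(Z_i)/\tau_i$, where $\tau_1\asymp\tau_2\asymp\tau\to\infty$, and let $\Delta=EG(\xi_1,\xi_2)$.

(i) For fixed $0<r<1$ and $a=1/(1+r)$, we have $\Delta\sim K_r(\tau_1\tau_2)^{-a}(\log\tau)^{a-1}$.

(ii) If $r\log\tau\to l\in\mathbb R$, then $\Delta\sim2(\tau_1\tau_2)^{-1}\log\tau\int_0^1e^{2l\sqrt s}\,ds$.

(iii) For fixed $-1<r<0$ and $\kappa=r^2/(2-r^2)$,
$$\Delta\sim b_\psi\kappa^{-1/2}(4\pi\log\tau)^{(\kappa-1)/2}(\tau_1\tau_2)^{-1}(\tau_1^{-\kappa}+\tau_2^{-\kappa}).$$

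(iv) If $r=-1$, then $\Delta=O(\tau^{-3})$.

*Proof.* The function $G$ equals $1$ on $\{x,y\le1<x+y\}$, equals $-1$ on $\{x,y>1\}$, and vanishes elsewhere. Put $z_1=\psi^{-1}(\tau_1x)$ and $z_2=\psi^{-1}(\tau_2y)$. For $|r|<1$, the density of $(\xi_1,\xi_2)$ is $\tau_1\tau_2\,g(\tau_1x)g(\tau_2y)\,c_r$, where
$$\sqrt{1-r^2}\,c_r=\exp\frac{2rz_1z_2-r^2(z_1^2+z_2^2)}{2(1-r^2)}=\exp\Big\{\frac{r(z_1^2+z_2^2)}{2(1+r)}-\frac{r(z_1-z_2)^2}{2(1-r^2)}\Big\}.\tag{15}$$
By (5),
$$e^{z^2/2}\sim\frac{\psi(z)}{\sqrt{4\pi\log\psi(z)}}\ \ (z\to\infty),\qquad e^{z^2/2}\le C\psi(z)\ \ (z\ge0).\tag{16}$$

If $z_2<0$ and $G\ne0$, then $1-C/\tau<x\le1$. This event has probability $O(\tau^{-2})$. By symmetry, we may assume $z_1,z_2\ge0$ in (i) and (ii).

(i) For fixed $x,y>0$, (5) gives $z_1-z_2\to0$. By (15) and (16), the density is asymptotic to
$$(1-r^2)^{-1/2}(4\pi\log\tau)^{a-1}(\tau_1\tau_2)^{-a}(xy)^{-a-1}.$$
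It is bounded by a constant multiple of this expression on $\{x,y\ge\tau^{-1/2}\}$. Elsewhere it is at most $C\tau^{-2a}(xy)^{-a-1}$.

For $y<1/2$, the support of $G$ has $x$-width $y$. Hence $|G|(xy)^{-a-1}$ is integrable. Also, the region $\min(x,y)<\tau^{-1/2}$ contributes only $O(\tau^{-2a-(1-a)/2})$. Dominated convergence applies on the remaining region. Analytic continuation of the beta integral gives
$$a^2\iint G\,(xy)^{-a-1}dx\,dy=a\int_0^1x^{-a-1}\big((1-x)^{-a}-1\big)dx-1=-\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}.$$
This proves (i).

(ii) By (15) and (16), $c_r\le C(\tau^2xy)^{2|r|}\le C(xy)^{2|r|}$. So the region $x,y>1/2$ contributes $O(\tau^{-2})$, and $c_r$ is bounded on the edge $\{y\le1/2,\ 1-y<x\le1\}$.

On this edge substitute $\tau_2y=\tau^s$. The range of $s$ tends to $[0,1]$. For fixed $0<s<1$, we have $c_r\to e^{2l\sqrt s}$ uniformly in $x$. The $x$-integral of the density is then asymptotic to $e^{2l\sqrt s}/(\tau_1\tau_2y)$, and it is always at most $C/(\tau^2y)$. Since $dy/y=\log\tau\,ds$, bounded convergence gives half of the stated value. The other edge gives the other half.

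(iii) Put $\kappa'=r^2/(1-r^2)>\kappa$. Where $z_1,z_2\ge0$ and $G\ne0$, (15) gives $c_r\le\tau^{-\kappa'+o(1)}$. Under independence, $E|G|=O(\tau^{-2}\log\tau)$ by the proof of (ii). So this region contributes at most $\tau^{-2-\kappa'+o(1)}$. The event $\min_i Z_i<-\log\tau$ has probability smaller than every power of $1/\tau$.

Now let $-\log\tau\le z_2<0$ and $1-y<x\le1$. Then $z_1=z^*+O(1/\tau)$, where $z^*=\psi^{-1}(\tau_1)$. Replacing $z_1$ by $z^*$ changes $c_r$ by a uniform factor $1+o(1)$. This edge therefore contributes
$$(1+o(1))(\tau_1\tau_2)^{-1}E\big[\psi(Z_2);\,-\log\tau\le Z_2<0\ \big|\ Z_1=z^*\big].$$
Under the conditional law $N(rz^*,1-r^2)$,
$$E\Phi(Z_2)=\bar\Phi(\sqrt\kappa\,z^*)\sim\kappa^{-1/2}(4\pi\log\tau)^{(\kappa-1)/2}\tau_1^{-\kappa}.$$
For each fixed $K$, the conditional probability that $Z_2\notin[-\log\tau,-K]$ is at most $\tau^{-\kappa'+o(1)}$. Since $\psi\sim b_\psi\Phi$ at $-\infty$, the conditional expectation above is asymptotic to $b_\psi E\Phi(Z_2)$. Adding the other edge proves (iii).

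(iv) If $\xi_1\ge1/2$, then $\xi_2=O(\tau^{-2})$. So $G\ne0$ requires $1-C\tau^{-2}<\xi_1\le1$, which has probability $O(\tau^{-3})$. The case $\xi_2\ge1/2$ is symmetric. ∎

*Proof of Theorem 2.* For $H$, we have $\sum_iP_i=t^{-1}+O(t^{-3})$. For $R=S+1$, we work at threshold $t-1$, where the marginal terms sum to
$$\sum_i\frac{w_i}{t-1+w_i}=\frac1t+\frac{1-\sum_iw_i^2}{t^2}+O(t^{-3}).$$
Both estimates are uniform in $m$ and the weights.

Apply (3) with $q=3$. In (a), take $\rho=r$. The error is $O(t^{-3/(1+2r)})$, which is negligible because $3/(1+2r)>2/(1+r)$. In (b)–(d), $\rho>0$ may be taken arbitrarily small, so the error is $O(t^{-3+\varepsilon})$ for every $\varepsilon>0$.

Now sum Lemma 6 over the pairs. In (a)–(c), the pairs with $\rho_{ij}<r$ are of smaller order.

For the two-sided model, let $R'$ be the one-sided reciprocal statistic of the singular vector $(Z,-Z)$, with each weight halved. Then
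$$R'-R=\sum_i\frac{w_i}{2\Phi(|Z_i|)}\in[\tfrac12,1].\tag{17}$$
A bounded shift of $t$ changes $1/t$ by $O(t^{-2})$. Each maximal pair gives two maximal pairs with halved weights, which yields the factor $2\cdot4^{-a}$. The bound $0\le R-H\le1$ transfers the result to $H$. ∎

## 5. Proof of Theorem 3

If $m\le t^{\gamma+o(1)}$, then $B_q\le t^{-\theta_q+o(1)}$, where
$$\theta_q=\frac{q(1+\gamma)}p-q\gamma,\qquad \frac{d\theta_q}{dq}=\frac{(1+\gamma)(1-\rho)}{p^2}-\gamma .$$
Thus $\theta_q$ is concave in $q$, and $\theta_1=1$. Its derivative is positive at $q=1$ exactly when $\gamma<\gamma_2$. It is positive at $q=2$ exactly when $\gamma<\gamma_1$.

For $\gamma_1<\gamma<\gamma_2$, the maximizer is the $q\in(1,2)$ of part (b), for which $p=1/\nu$. In particular, $1/2<\nu<1$ and $1<\nu q<2$. Substitution gives
$$\max_{1\le q\le2}\theta_q=\theta(\gamma)\in(1,2)\qquad(0\le\gamma<\gamma_2).$$
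The $O(t^{-2})$ marginal corrections are therefore negligible below. Replacing $t$ by $t-1$ does not alter the stated asymptotic formulas, so we work with $S$.

**Part (a).** Lemma 6(i), with $\tau_1=\tau_2=mt$, shows that $\sum_{i<j}\Delta_{ij}$ is asymptotic to the stated expression. This is $t^{-\theta_2+o(1)}$. For $q$ slightly above $2$ we have $\theta_q>\theta_2$, and (3) completes the proof.

**Part (b).** Use the representation (13), and put
$$u_*=\frac{z-\sigma y}{\sqrt\rho},\qquad \ell=\frac\sigma{y\sqrt\rho}.$$
Then
$$\frac{y}{\sigma z}\to\nu,\qquad \ell u_*\to q,\qquad m\varphi(y)\sim y,\qquad \ell\varphi(u_*)=t^{-\theta(\gamma)+o(1)}.$$
Let $P_v$ and $E_v$ denote conditioning on $W=u_*+\ell v$. Then
$$\frac{ED_1}{\ell\varphi(u_*)}=\int_{\mathbb R}E_v[D_1]\,e^{-\ell u_*v-(\ell v)^2/2}\,dv.\tag{18}$$
Under $P_v$, the variables $Z_i=z+\sigma(\varepsilon_i-y+v/y)$ are independent.

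*Truncated means.* The density of $z-Z_1$ at $s$, multiplied by $m$, is
$$\sigma^{-1}m\varphi(y)\exp\{v+ys/\sigma-(v/y+s/\sigma)^2/2\}.$$
Integrating over $s<0$ gives $mP_v(Z_1>z)\le Ce^v$. For $s\ge0$, (5) gives
$$\psi(z-s)/(mt)\le Ce^{-zs+s^2/2}.$$
Maximizing a quadratic in $s$ gives $s^2-(v/y+s/\sigma)^2\le(\ell v)^2$. Also $z-y/\sigma\ge cz$. Hence, for $s_0\ge0$,
$$mE_v[\xi_1;\,z-Z_1\ge s_0]\le Ce^{v+(\ell v)^2/2-czs_0},\qquad \mu(v):=mE_vx_1\le Ce^{v+(\ell v)^2/2}.\tag{19}$$

*Pointwise limit.* Fix $v$. For fixed $x>0$, we have $\psi^{-1}(mtx)=z+(\log x+o(1))/z$. Therefore $mP_v(\xi_1>x)\to e^vx^{-\nu}$. By (19),
$$\lim_{\varepsilon\downarrow0}\limsup_t\, mE_v[\xi_1;\xi_1\le\varepsilon]=0.$$
These two facts give $mE_v(1-e^{-u\xi_1})\to e^v\Gamma(1-\nu)u^\nu$ for $u>0$. So $\xi$ converges in law to $e^{v/\nu}\mathcal S$, where $\mathcal S$ is positive stable with
$$Ee^{-u\mathcal S}=\exp\{-\Gamma(1-\nu)u^\nu\}.$$
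Thus $E_vD_1\to P(\mathcal S>e^{-v/\nu})-e^v$.

*Domination.* For a large constant $K$, the event $|W|>K\sqrt{\log t}$ contributes $O(t^{-3})$ to $ED_1$. Outside this event, the conditional density of $\xi_1$ varies by a bounded factor on $[1/2,1]$, because $Z_1=z+O(1/z)$ there. That density is therefore at most $C\mu(v)/m$ on $[1/2,1]$. Conditional independence and (9) give
$$|E_vD_1|\le C\min\{\mu(v),\mu(v)^2\}.$$

Choose $\delta>0$ such that $\delta\ell^2\log t\le2-q$ for large $t$. We apply (19) in three ranges.

- For $v\ge0$, the integrand in (18) is bounded in absolute value by $Ce^{-(\ell u_*-1)v}\le Ce^{-cv}$.
- For $-\delta\log t\le v\le0$, it is bounded by $Ce^{(2-\ell u_*)v+(\ell v)^2/2}\le Ce^{-c|v|}$.
- For $v<-\delta\log t$, monotonicity gives $\mu(v)\le\mu(-\delta\log t)\le Ct^{-\delta/2}$. By (14), this range contributes at most $Ct^{-\delta(2-q)/2}B_q=o(\ell\varphi(u_*))$ to $ED_1$.

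Apply dominated convergence and substitute $x=e^{-v/\nu}$. Then (18) tends to the absolutely convergent integral
$$\mathcal I=\nu\int_0^\infty f(x)x^k\,dx,\qquad f(x)=P(\mathcal S>x)-x^{-\nu},\qquad k=\nu q-1\in(0,1).$$

*Evaluation.* Put $g_0=\Gamma(1-\nu)$. The function $f$ is integrable, and its Laplace transform is
$$\hat f(u)=-\big(e^{-g_0u^\nu}-1+g_0u^\nu\big)/u.$$
Since $\nu>1/2$, we have $\int f=\hat f(0+)=0$. Insert
$$x^k=\Gamma(-k)^{-1}\int_0^\infty(e^{-ux}-1)u^{-k-1}\,du$$
and apply Fubini's theorem. This gives
$$\mathcal I=-\frac{\nu}{\Gamma(1-\nu q)}\int_0^\infty\big(e^{-g_0u^\nu}-1+g_0u^\nu\big)u^{-\nu q-1}du=-\frac{g_0^q\,\Gamma(-q)}{\Gamma(1-\nu q)}.$$
It is positive because $\Gamma(-q)>0>\Gamma(1-\nu q)$. This proves (b).

**Part (c).** As in [7], consider the conditional mean $M(u)=E[\psi(Z_1)\mid W=u]$. It is continuous and increasing. By symmetry of the bivariate normal density and (5),
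$$\varphi(u)M(u)=\rho^{-1/2}E\Big[(\psi\varphi)\Big(\frac{u+\sigma\varepsilon_1}{\sqrt\rho}\Big)\Big]\sim\frac u\rho\qquad(u\to\infty).$$
Thus $M(u)\sim1/(\rho\bar\Phi(u))$, and $P(M(W)>t)\sim1/(\rho t)$.

Fix $\gamma'$ with $\gamma_2<\gamma'<\gamma$. Since $1+\gamma'>1/\rho$, we can choose $s\in(1,2)$ with $s\sigma^2<1$ and $(1-s\sigma^2)^{-1}<1+\gamma'$.

For each $s'>s$ we have $\psi(z)^s\le Ce^{s'z^2/2}$. A Gaussian integral therefore gives
$$E[\psi(Z_1)^s\mid W=u]\le\exp\Big\{\Big(\frac{s\rho}{1-s\sigma^2}+o(1)\Big)\frac{u^2}2\Big\}\qquad(u\to\infty).$$
The left side is increasing in $u$. For fixed $K$, the event $M(W)\le Kt$ has the form $W\le(1+o(1))\sqrt{2\log t}$. Integrating against $\varphi$ gives
$$E[\psi(Z_1)^s;\,M(W)\le Kt]\le t^{(s-1)/(1-s\sigma^2)+o(1)}.$$

The von Bahr–Esseen inequality [11] states that $E|\sum Y_i|^s\le2\sum E|Y_i|^s$ for independent centred variables and $1\le s\le2$. Apply it given $W$. For fixed $\delta\in(0,1)$, Markov's inequality then yields
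$$P\big(|S-M(W)|>\delta t,\ M(W)\le Kt\big)\le m^{1-s}\,t^{-s+(s-1)/(1-s\sigma^2)+o(1)}=o(t^{-1}).$$
So all limit points of $\rho tP(S>t)$ lie between $(1+\delta)^{-1}-K^{-1}$ and $(1-\delta)^{-1}$, for $K\ge2$. Let $\delta\downarrow0$ and $K\to\infty$.

**Part (d).** The upper bound is (2) at the maximizing $q$. It extends to the two-sided model by (17). Parts (a) and (b), with $m=\lfloor t^\gamma\rfloor$, give the lower bound for $\gamma\ne\gamma_1$. At $\gamma_1$, use smaller exponents and the continuity of $\theta$. ∎

## 6. Proof of Theorem 4

**Triples suffice.** Define $D_2$ as before, now with $\xi_i=w_i/(tU_i)$. We first show that $E|D_2|=O(t^{-2})$. This is trivial for $m\le2$.

Let $\xi_i\ge\xi_j\ge\xi_k$ be the three largest coordinates, and suppose $D_2\ne0$. Then $\xi_i>1/m$, so $U_i\le u_0$ for large $t$. By (10), either $\xi_j>1/2$ or
$$\xi_i\in(1-\xi_j-m\xi_k,\,1-\xi_j]\ \cup\ (1-\xi_k,\,1].$$

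For each fixed $(i,j,k)$, these necessary conditions involve only three coordinates. By hypothesis, their probability is at most a constant times its value under independence.

Under independence, $P(\xi_i,\xi_j>1/2)=O(t^{-2})$. The density of $\xi_i$ on $(1/m,\infty)$ is at most $m^2/t$. So the second alternative has probability at most
$$m^2(m+1)\,t^{-1}E\min(\xi_j,\xi_k)\le2m^2(m+1)\,t^{-2}.$$
Since $D_2$ is bounded,
$$P(R>t)=t^{-1}+\sum_{i<j}EG(\xi_i,\xi_j)+O(t^{-2}).$$

The pair terms are evaluated as in [1]. The region $\xi_i,\xi_j>1/2$ contributes $O(t^{-2})$. One edge contributes
$$\frac{w_iw_j}{t^2}\int_{w_j/t}^{1/2}\int_{1-y}^1c_{ij}\Big(\frac{w_i}{tx},\frac{w_j}{ty}\Big)\frac{dx\,dy}{x^2y^2}
=\frac{w_iw_j}{t^2}\Big[\lambda_{ij}\log t+O\Big(1+\int_{2/t}^{u_0}\frac{\omega_{ij}(s)}s\,ds\Big)\Big].$$
Here we used that $c_{ij}$ is bounded on the domain and that both its arguments are at most $1/(ty)$. The other edge is symmetric. The last integral is $o(\log t)$, and it is bounded under the integrability condition. Finally, $0\le R-H\le1$ transfers both conclusions to $H$.

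The hypothesis is strictly weaker than the density hypothesis in [1]. For example, it holds for independent $U_1,U_2,U_3$ and $U_4=U_1+U_2+U_3\bmod1$, whose joint law is singular.

**Pairs do not suffice.** Let $\Pi$ be the law on $[1,\infty)$ with density $y^{-2}$. For $3\le k\le n$, put
$$I_0=[1,2],\qquad I_k=(2^k,2^{k+1}],\qquad J_{nk}=(4^n-2^k,\,4^n-2^{k-1}].$$
Define
$$a_{nk}=1_{J_{nk}}-2\Pi(J_{nk})1_{I_0},\qquad b_k=1_{I_k}/\Pi(I_k)-2\cdot1_{I_0}.$$
Both functions have $\Pi$-mean zero. Let $(Y_1,Y_2,Y_3)$ have density
$$1+\frac12\sum_{n\ge3}\sum_{k=3}^n\Pi(I_k)\,a_{nk}(y_1)\,b_k(y_2)\,b_k(y_3)$$
with respect to $\Pi^{\otimes3}$.

We have $\Pi(I_k)=2^{-k-1}$ and $\Pi(J_{nk})\le2^{k+1}16^{-n}$. Each summand therefore has $L^1$ norm $O(16^{-n})$, and the series converges in $L^1$.

The density is nonnegative. Indeed, if $y_1\in J_{nk}$, only one summand can be nonzero, and it is at least $-2$. If $y_1\in I_0$, the absolute sum is at most $\sum_{n,k}8\cdot4^k16^{-n}<1$. Integrating out any coordinate removes the perturbation, so the $U_i=1/Y_i$ are pairwise independent uniforms.

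Consider the event $Y_1+Y_2+Y_3>4^N$. Split each $a_{nk}$ into its $J_{nk}$ part and its $I_0$ part.

- A $J_{nk}$ part with $n\ne N$ contributes zero. On its support, the event always holds if $n>N$ and never holds if $n<N$.
- On the support of a $J_{Nk}$ part, the event fails exactly when $y_2,y_3\in I_0$. The contribution is $-\frac12\Pi(I_k)\Pi(J_{Nk})\sim-\frac18 16^{-N}$, uniformly in $k$.
- An $I_0$ part contributes only if $k\ge2N-2$. These parts total $O(N16^{-2N})$.

With equal weights and $t=4^N/3$, the tail $P(R>t)$ thus differs from its independence value by $-(1+o(1))N16^{-N}/8$. This has exact order $t^{-2}\log t$. Since every $\lambda_{ij}=1$, (1) fails for $R$. It also fails for $H$, because $0\le R-H\le1$. ∎
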